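\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\FFc}{\mathcal{F}_{\mathrm{can}}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\KS}{\mathbf{KS}}
\newcommand{\KSb}{\overline{\mathbf{KS}}}
\newcommand{\kk}{\boldsymbol{\kappa}}
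\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}
\title{A short proof of the deformation theorem for Kolyvagin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"uy\"ukboduk proved that the Kolyvagin systems for a big Galois representation of core rank one form a free module of rank one, for two classes of coefficient rings that arise in deformation theory. We give a short proof, valid over every complete Noetherian local ring with finite residue field of odd characteristic. A single exchange of primes replaces the connectedness of the graph of core vertices, and neither cartesian conditions nor the freeness of Selmer groups need to be verified. We use the Mazur--Rubin form of the hypothesis (H3), on which the original proof also relies. An example shows that the theorem is false with the weaker form displayed in the original article.
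\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $p$ is an odd prime. Mazur and Rubin \cite{MR04} showed that the Kolyvagin systems for a Galois representation of core rank one over a discrete valuation ring form a free module of rank one. B\"uy\"ukboduk extended this to the cyclotomic Iwasawa algebra in \cite{Buy11}, and to larger deformation rings in \cite[Theorem A]{Buy16}. The resulting \emph{universal Kolyvagin systems} interpolate, up to scalars, those obtained from Beilinson--Kato elements.

The purpose of this article is to give a simpler proof of the latter theorem. We first state the result and then compare the argument with the earlier ones.

\subsection{The results}
\subsubsection{The setup}\label{sss:setup}
Let $(R,\mm)$ be a complete Noetherian local ring with finite residue field $k$ of characteristic $p$. Let $T$ be a free $R$-module of finite rank with a continuous $R$-linear action of $G_\QQ$, unramified outside a finite set of places $\Sigma\supset\{p,\infty\}$. Put
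$$\Sigma_0=\Sigma\setminus\{p,\infty\},\qquad \Tb=T/\mm T,\qquad K=\QQ(T,\mu_{p^\infty}).$$
Write $W^*=\Hom(W,\mu_{p^\infty})$ for the Cartier dual of $W$, and $\chi(T)$ for the dimension of the $(-1)$-eigenspace of complex conjugation on $\Tb$. Our hypotheses are the following.

\begin{itemize}
\item[] \textbf{(H1)} $\Tb$ is absolutely irreducible.
\item[] \textbf{(H2)} For some $\tau\in G_{\QQ(\mu_{p^\infty})}$, fixed from now on, $T/(\tau-1)T\cong R$.
\item[] \textbf{(H3.a)} $H^0(\QQ,\Tb)=H^0(\QQ,\Tb^*)=0$.
\item[] \textbf{(H3.b)} $H^1(K/\QQ,\Tb)=H^1(K/\QQ,\Tb^*)=0$.
\item[] \textbf{(H.Tam)} $H^0(\QQ_\ell,\Tb)=0$ for every $\ell\in\Sigma_0$.
\item[] \textbf{(H.nA)} $H^0(\QQ_p,\Tb^*)=0$.
\end{itemize}

Let $\oo$ be the ring of integers of a finite extension of $\QQ_p$, with uniformizer $\varpi$. Let $\Lambda=\ZZ_p[[\Gamma]]$ be the cyclotomic Iwasawa algebra and $\gamma$ a topological generator of $\Gamma$. The two cases treated in \cite{Buy16} are:
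\begin{itemize}
\item[(i)] $R=\oo[[X_1,X_2,X_3]]$.
\item[(ii)] $R=\RR[[\Gamma]]$, and $T$ is the cyclotomic deformation of a representation over $\RR$. Here $\RR$ is a two-dimensional complete local Gorenstein $\oo$-algebra with a regular sequence $\varpi,X$ such that $\RR/X$ is finite free over $\oo$.
\end{itemize}

\subsubsection{Big Kolyvagin systems}
Let $\FF$ be the Selmer structure that is relaxed at $p$ and strict at $\Sigma_0$. Let $\KSb(T,\FF,\PP)$ be the associated module of universal Kolyvagin systems (Definition~\ref{def:big}).

\begin{thma}[Theorem~\ref{thm:main} below]
Assume that $\chi(T)=1$ and that the hypotheses of \S\ref{sss:setup} hold. Then the $R$-module $\KSb(T,\FF,\PP)$ is free of rank one. Its generators are exactly the elements with non-zero image in $\KS(\Tb,\FF,\PP)$.
\end{thma}

In the cases (i) and (ii), $\FF$ is the canonical Selmer structure $\FFc$ (Lemma~\ref{lem:can}), so we obtain both parts of \cite[Theorem A]{Buy16}. Three further assumptions made there are not needed: the hypothesis (H4), which restricts $\Tb$ when $p=3$; the divisibility condition (H.Tam)(ii); and the regularity of $\RR$ for the non-vanishing assertion.

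\begin{rem}\label{rem:H3}
The condition (H3.b) is the hypothesis (H.3) of \cite[\S3.5]{MR04}. In \cite[Remark 1.1]{Buy16} the hypotheses (H1)--(H4) are attributed to \cite{MR04}, and Lemmas 5.5 and 5.7 of \cite{Buy16} invoke results of \cite{MR04} that are proved under (H.3). However, the formula displayed as (H3) in \cite{Buy16} is only (H3.a). We read (H3) as including (H3.b). This makes no difference when $T$ has rank two and the residual image contains $\SL_2(\Fq_p)$, by Lemma~\ref{lem:scalar}. In general the displayed formula does not suffice, as the next result shows.
\end{rem}

\begin{thmb}[Section~\ref{sec:H3}]
Let $p=5$. In each of the cases \textup{(i)} and \textup{(ii)}, with $\RR$ regular in the latter, there is a representation $T$ with $\chi(T)=1$ that satisfies all the hypotheses as displayed in \cite{Buy16}, and for which every universal Kolyvagin system reduces to zero modulo $\mm$.
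\end{thmb}

Theorem B serves only to justify our reading of (H3). It plays no part in the proof of Theorem A.

\subsection{Earlier work and the method}
The proofs in \cite{MR04,Buy11,Buy16} have four steps.
\begin{enumerate}
\item The local conditions are shown to be cartesian, so that the Selmer groups at core vertices are free.
\item The graph of core vertices is shown to be connected \cite[Theorem 4.3.12]{MR04}. This requires primes that detect more than two cohomology classes at once, which is where (H4) enters.
\item An induction on the dual Selmer group passes from core vertices to all vertices.
\item A Kolyvagin system with a prescribed value at a core vertex is constructed, following Howard \cite[Appendix B]{MR04}.
\end{enumerate}
Mazur--Rubin \cite{MR16} and Sano \cite{San14} recast the last step in terms of what are now called Stark systems. Sakamoto \cite{Sak18} and Burns--Sakamoto--Sano \cite{BSS18} developed this approach over Gorenstein rings, and it gives the most economical earlier proof that we know. It still uses the first three steps. Sakamoto \cite{Sak24} treats a setting with $p=3$ that (H4) excludes. For recent developments see \cite{BB25,Ang26,SK26}; the connectedness of the graph appears again in \cite[\S5.4]{SK26}.

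Our main point is Proposition~\ref{prop:rigid}, which replaces steps (2) and (3). Given a non-zero Kolyvagin system over $k$ and a core vertex, we take a vertex of the \emph{support of the system} that is nearest to the core vertex. One application of the Chebotarev theorem, to two classes, shows that the distance is zero. Step (1) disappears because we let the coefficients be an arbitrary finite $R$-module $M$. Kolyvagin systems are then a left exact functor of $M$, and it is enough to produce one system with non-zero reduction.

Several ingredients are not new. Exchanging one auxiliary prime for another by means of the reciprocity law goes back to Kolyvagin \cite{Kol91}, and is also used in step (2). We have not seen it applied as in Proposition~\ref{prop:rigid}. Lemmas~\ref{lem:cheb}, \ref{lem:step} and \ref{lem:core} are versions of arguments in \cite[\S\S3.6, 4.1]{MR04}. The determinant in Proposition~\ref{prop:exist} is the construction of Howard, Mazur--Rubin and Sano, written in coordinates. We prove all of these in full.

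\subsection{Notation and standard facts}\label{ss:facts}
Let $W$ be a finite $G_\QQ$-module of $p$-power order. A Selmer structure $\GG$ on $W$ is a family of subgroups $H^1_\GG(\QQ_v,W)\subset H^1(\QQ_v,W)$, almost all equal to the unramified subgroup $H^1_f(\QQ_v,W)$. It is \emph{strict} at $v$ if the subgroup is zero, and \emph{relaxed} at $v$ if the subgroup is everything. The Selmer group $H^1_\GG(\QQ,W)$ consists of the global classes satisfying all these conditions, and it is finite. We use the following facts; see \cite[Chapters VII and VIII]{NSW08}.

For every prime $v$, the Tate pairing $\langle\ ,\ \rangle_v$ between $H^i(\QQ_v,W)$ and $H^{2-i}(\QQ_v,W^*)$ is perfect. The annihilators of the local conditions of $\GG$ form a Selmer structure $\GG^*$ on $W^*$. The local Euler characteristic formula at $p$ reads
$$|H^1(\QQ_p,W)|=|W|\cdot|H^0(\QQ_p,W)|\cdot|H^0(\QQ_p,W^*)|.$$
For $x\in H^1(\QQ,W)$ and $e\in H^1(\QQ,W^*)$ we have the reciprocity law
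\begin{equation}\label{eq:rec}
\sum_v\langle\loc_vx,\loc_ve\rangle_v=0.
\end{equation}
Finally, the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW08} states that
\begin{equation}\label{eq:wiles}
\frac{|H^1_\GG(\QQ,W)|}{|H^1_{\GG^*}(\QQ,W^*)|}=\frac{|H^0(\QQ,W)|}{|H^0(\QQ,W^*)|}\prod_{v\le\infty}\frac{|H^1_\GG(\QQ_v,W)|}{|H^0(\QQ_v,W)|}.
\end{equation}
Besides these facts and the Chebotarev theorem, the proof of Theorem A uses only the local statements, recalled in \S\ref{ss:koly}, that are needed to define a Kolyvagin system.

\section{Local conditions and Selmer groups}\label{sec:selmer}
In this section we assume $\chi(T)=1$ and all the hypotheses of \S\ref{sss:setup} except (H3.b).

For an $R$-module $M$ of finite cardinality put $T_M=T\otimes_RM$. The functor $M\mapsto T_M$ is exact. Hence $T_M$ is a successive extension of copies of $\Tb$, and $T_M^*$ is a successive extension of copies of $\Tb^*$. It follows that
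\begin{equation}\label{eq:H0}
H^0(\QQ,T_M)=H^0(\QQ,T_M^*)=H^0(\QQ_p,T_M^*)=H^0(\QQ_\ell,T_M)=0\qquad(\ell\in\Sigma_0).
\end{equation}

\subsection{Local conditions at the primes in $\Sigma$}
Let $\FF$ be the Selmer structure on $T_M$ that is relaxed at $p$, strict at $\Sigma_0$ and unramified outside $\Sigma$. There is no choice at $\infty$, since $p$ is odd.

In the cases (i) and (ii), the structure $\FFc$ of \cite[\S2]{Buy16} is first defined on the finite free $\oo$-modules
$$T'=T/(X_1^u,X_2^v,X_3^w)T,\qquad\text{respectively}\qquad T'=T/(X^u,(\gamma-1)^v)T.$$
It is relaxed at $p$. At $\ell\in\Sigma_0$ it consists of the classes that become unramified in $V=T'[1/p]$. On $T'/\varpi^r$ and on $\Tb$ one takes the images of these conditions, except that in case (ii) the condition on $\Tb$ at $p$ is relaxed by definition.

\begin{lemma}\label{lem:can}
On $T'/\varpi^r$ and on $\Tb$ we have $\FFc=\FF$.
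\end{lemma}
\begin{proof}
Let $\ell\in\Sigma_0$, with inertia group $I_\ell$. By \eqref{eq:H0} we have $H^0(\QQ_\ell,V/T')=0$. Therefore $H^1(\QQ_\ell,T')$ injects into $H^1(\QQ_\ell,V)$, and $H^0(\QQ_\ell,V)=0$. The latter says that $\Fr_\ell-1$ is bijective on $V^{I_\ell}$, so $V$ has no non-zero unramified class. Thus $\FFc$ is strict at $\ell$.

At $p$, the cokernel of $H^1(\QQ_p,T')\to H^1(\QQ_p,T'/\varpi^r)$ embeds in $H^2(\QQ_p,T')$. This group vanishes by \eqref{eq:H0} and local duality.
\end{proof}

\subsection{Kolyvagin primes and transverse conditions}\label{ss:koly}
\begin{define}
A \emph{level} is a pair $(A,L)$, where $A$ is a non-zero finite quotient ring of $R$, say of characteristic $p^r$, and $L\subset K$ is a finite Galois extension of $\QQ$ containing $\QQ(T_A,\mu_{p^r})$. Let $\PP_L$ be the set of primes $\ell\notin\Sigma$ whose Frobenius is conjugate to $\tau$ in $\Gal(L/\QQ)$. Let $\NN_L$ be the set of finite subsets of $\PP_L$, which we call \emph{vertices}.
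\end{define}

We use finite sets in place of square-free integers. We write $n\ell=n\cup\{\ell\}$ when $\ell\notin n$, and $\sd$ for the symmetric difference. Fix a level $(A,L)$. From now on $M$ is a finite $A$-module, and a bar denotes the map induced by $A\to k$.

Let $\ell\in\PP_L$, so that $\ell-1$ kills $A$, and fix a generator of $\Fq_\ell^\times$. The transverse subgroup $H^1_{\mathrm{tr}}$ is the kernel of restriction to $\QQ_\ell(\mu_\ell)$. By \cite[Lemmas 1.2.1 and 1.2.4]{MR04} we have, functorially in $M$,
$$H^1(\QQ_\ell,T_M)=H^1_f\oplus H^1_{\mathrm{tr}},\qquad H^1_f\cong T_M/(\Fr_\ell-1)T_M,\qquad H^1_{\mathrm{tr}}\cong T_M^{\Fr_\ell=1}.$$
The middle isomorphism is evaluation of cocycles at $\Fr_\ell$. By (H2), the module $T_A/(\Fr_\ell-1)T_A$ is free of rank one over $A$. Write $\det(1-x\Fr_\ell\mid T_A)=(x-1)Q(x)$. By \cite[Lemma 1.2.3]{MR04}, the operator $Q(\Fr_\ell^{-1})$ induces an isomorphism
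$$\phi^{fs}_\ell:H^1_f(\QQ_\ell,T_A)\longrightarrow H^1_{\mathrm{tr}}(\QQ_\ell,T_A),$$
the finite-singular comparison map. By its definition it is compatible with passage to quotients of $A$.

Since $\Fr_\ell-1$ has free cokernel of rank one on $T_A$, its matrix is $\mathrm{diag}(1,\dots,1,0)$ in suitable bases of the source and the target. Its kernel and cokernel therefore commute with $\otimes_AM$, and so $H^1(\QQ_\ell,T_M)=H^1(\QQ_\ell,T_A)\otimes_AM$. Choose a basis $u_\ell$ of $H^1_f(\QQ_\ell,T_A)$. We define $A$-linear maps $f_\ell,s_\ell:H^1(\QQ,T_M)\to M$, natural in $M$, by
$$\loc_\ell x=u_\ell\otimes f_\ell(x)+\phi^{fs}_\ell(u_\ell)\otimes s_\ell(x).$$
Thus $x$ is unramified at $\ell$ if and only if $s_\ell(x)=0$, and transverse at $\ell$ if and only if $f_\ell(x)=0$.

\subsection{Modified Selmer groups}
For disjoint $a,b,n\in\NN_L$, let $\FF_a^b(n)$ be the modification of $\FF$ that is strict at $a$, relaxed at $b$ and transverse at $n$. Empty sets are omitted from the notation. For such a structure $\GG$ we put
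$$\Sel(\GG,M)=H^1_\GG(\QQ,T_M),\qquad\Sel^*(\GG,M)=H^1_{\GG^*}(\QQ,T_M^*).$$

\begin{lemma}\label{lem:count}
For $\GG=\FF_a^b(n)$ we have $|\Sel(\GG,M)|=|M|^{1+|b|-|a|}\cdot|\Sel^*(\GG,M)|$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:wiles} and \eqref{eq:H0}. The factor at $p$ is $|T_M|$. The factor at $\infty$ is $|M|/|T_M|$, because $\chi(T)=1$. For $\ell\in\PP_L$, each of $H^0$, $H^1_f$ and $H^1_{\mathrm{tr}}$ has order $|M|$. So a prime in $b$ contributes $|M|$ and a prime in $a$ contributes $|M|^{-1}$. All other factors equal $1$.
\end{proof}

\begin{lemma}\label{lem:left}
For $b\in\NN_L$, the functor $M\mapsto\Sel(\FF^b,M)$ is left exact.
\end{lemma}
\begin{proof}
It is the kernel of $H^1(G_{\QQ,\Sigma\cup b},T_M)\to\bigoplus_{\ell\in\Sigma_0}H^1(\QQ_\ell,T_M)$. The source and the target are left exact in $M$ by \eqref{eq:H0}.
\end{proof}

\subsection{Choosing Kolyvagin primes}
\begin{lemma}\label{lem:cheb}
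For $i=1,2$, let $W_i$ be a module of the form $T_M$ or $T_M^*$, and let $c_i\in H^1(\QQ,W_i)$ have non-zero restriction to $G_K$. Then there are infinitely many $q\in\PP_L$ with $\loc_qc_1\neq0$ and $\loc_qc_2\neq0$. Under \textup{(H3.b)} this applies to any two non-zero classes.
\end{lemma}
\begin{proof}
We first show that $(\tau-1)W_i$ contains no non-zero $G_\QQ$-stable subgroup. Write $W_i=Y\otimes_RN$ with $Y=T$ or $Y=\Hom_R(T,R)(1)$. In both cases $Y$ satisfies (H1) and (H2), since the normal form $\mathrm{diag}(1,\dots,1,0)$ is preserved by transposition. Let $\lambda:Y\to R$ be a surjection with kernel $(\tau-1)Y$. By (H1) and Nakayama's lemma, the forms $\lambda\circ g$ with $g\in G_\QQ$ span $\Hom_R(Y,R)$. If the orbit of $w\in W_i$ lies in $(\tau-1)W_i$, then all these forms kill $w$, so $w=0$.

Represent $c_i$ by a cocycle. Its restriction to $G_K$ is a homomorphism whose image is non-zero and $G_\QQ$-stable. Hence the induced homomorphism $G_K\to W_i/(\tau-1)W_i$ is non-zero, and its kernel has index at least $p\geq3$. For $\sigma\in G_K$ we have $c_i(\sigma\tau)=c_i(\sigma)+c_i(\tau)$. So the set of $\sigma$ with $c_i(\sigma\tau)\in(\tau-1)W_i$ is empty or a coset of that kernel. Two such sets cannot cover $G_K$; choose $\sigma$ outside both.

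Take a finite Galois extension of $\QQ$ that contains $L$ and through which both cocycles factor. Infinitely many primes $q\notin\Sigma$ are unramified in it with Frobenius conjugate to $\sigma\tau$. They lie in $\PP_L$, and evaluation at Frobenius shows that $\loc_qc_i\neq0$.

Finally, (H3.b) gives $H^1(K/\QQ,W_i)=0$ by induction on the length of $M$. Restriction to $G_K$ is then injective.
\end{proof}

\begin{lemma}\label{lem:step}
Let $x\in\Sel(\FF(n),A)$ and $q\in\PP_L\setminus n$ satisfy $\loc_q\bar x\neq0$. Then
$$\Sel^*(\FF(nq),A)\subset\{e\in\Sel^*(\FF(n),A):\loc_qe=0\}.$$
\end{lemma}
\begin{proof}
Since $f_q(x)$ is a unit, $\loc_qx$ generates $H^1_f(\QQ_q,T_A)$. Let $e\in\Sel^*(\FF(nq),A)$. Applying \eqref{eq:rec} to $e$ and the multiples of $x$, we see that $\loc_qe$ annihilates $H^1_f$. It annihilates $H^1_{\mathrm{tr}}$ by definition, so it is zero. Away from $q$ the two Selmer structures agree.
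\end{proof}

\section{Universal Kolyvagin systems}
\subsection{Kolyvagin systems over Artinian rings}
\begin{define}
Let $\KS_L(M)$ be the $A$-module of families $\kk=(\kappa_n)_{n\in\NN_L}$ such that
\begin{equation}\label{eq:KS}
\kappa_n\in\Sel(\FF(n),M)\qquad\text{and}\qquad s_\ell(\kappa_{n\ell})=f_\ell(\kappa_n)\quad\text{for all }\ell\in\PP_L\setminus n.
\end{equation}
\end{define}

This does not depend on the bases $u_\ell$. For a quotient ring $B$ of $A$, the module $\KS_L(B)$ is the usual module $\KS(T_B,\FF,\PP_L)$ of \cite{MR04,Buy16}. We have only used the chosen generators to suppress the factors $\bigotimes_{\ell\in n}\Fq_\ell^\times$.

\begin{lemma}\label{lem:KSleft}
The functor $M\mapsto\KS_L(M)$ is left exact.
\end{lemma}
\begin{proof}
It is cut out in $\prod_n\Sel(\FF^n,M)$ by the equations $f_\ell(\kappa_n)=0$ for $\ell\in n$ and $s_\ell(\kappa_{n\ell})=f_\ell(\kappa_n)$ for $\ell\notin n$. These equations take values in $M$. By Lemma~\ref{lem:left}, it is therefore the kernel of a natural map between left exact functors.
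\end{proof}

\subsection{Kolyvagin systems over big rings}
\begin{define}\label{def:big}
The module of \emph{universal Kolyvagin systems} is
$$\KSb(T,\FF,\PP)=\varprojlim_A\ \varinjlim_L\ \KS_L(A).$$
The transition maps are restriction to a smaller set of primes and reduction of coefficients.
\end{define}

In the cases (i) and (ii), \cite[Definition 3.4]{Buy16} takes these limits over the quotients $T'/\varpi^r$ and the fields $\QQ(T'/\varpi^r,\mu_{p^r})$. Both families are cofinal. By Lemma~\ref{lem:can}, our module is thus the module $\KSb(T,\FFc,\PP)$ defined there. The set denoted there by $\PP$ is one of our sets $\PP_L$.

\begin{thm}\label{thm:main}
Assume that $\chi(T)=1$ and that the hypotheses of \S\ref{sss:setup} hold. Let $(A,L)$ be a level.
\begin{itemize}
\item[(a)] $\KS_L(A)$ is free of rank one over $A$. Its generators are the $\kk$ with $\bar\kk\neq0$.
\item[(b)] For every level $(A,L')$ with $L'\supset L$, the restriction map $\KS_L(A)\to\KS_{L'}(A)$ is an isomorphism.
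\item[(c)] $\KSb(T,\FF,\PP)$ is free of rank one over $R$. Its generators are the elements with non-zero image in $\varinjlim_{L'}\KS_{L'}(k)=\KS(\Tb,\FF,\PP_L)$.
\end{itemize}
\end{thm}

The proof occupies the next section.

\section{Core vertices and the proof of the main theorem}
All the hypotheses of Theorem~\ref{thm:main} are now in force, and $(A,L)$ is a level.

\subsection{Core vertices}
\begin{define}
A vertex $n$ is a \emph{core vertex} if $\Sel^*(\FF(n),k)=0$. By Lemma~\ref{lem:count}, this means that $\Sel(\FF(n),k)$ is a line.
\end{define}

\begin{lemma}\label{lem:core}
The set $\NN_L$ contains a core vertex.
\end{lemma}
\begin{proof}
Choose $n$ with $\Sel^*(\FF(n),k)$ as small as possible, and suppose that this group contains some $e\neq0$. By Lemma~\ref{lem:count} there is a non-zero $x\in\Sel(\FF(n),k)$. By Lemma~\ref{lem:cheb} there is a prime $q\notin n$ at which both $x$ and $e$ have non-zero localization. Lemma~\ref{lem:step}, at the level $(k,L)$, shows that $\Sel^*(\FF(nq),k)$ is strictly smaller. This is a contradiction.
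\end{proof}

\subsection{The upper bound}
\begin{prop}\label{prop:rigid}
Let $n_0\in\NN_L$ be a core vertex and let $\kk\in\KS_L(k)$ be non-zero. Then $\kappa_{n_0}\neq0$. In particular, $\dim_k\KS_L(k)\leq1$.
\end{prop}
\begin{proof}
For every vertex $n$ and every $\ell\in\PP_L$, whether or not $\ell\in n$, the relations \eqref{eq:KS} give
\begin{equation}\label{eq:edge}
\loc_\ell\kappa_n\neq0\iff\loc_\ell\kappa_{n\sd\{\ell\}}\neq0.
\end{equation}
Let $c$ span $\Sel(\FF(n_0),k)$. Call a vertex $n$ \emph{nearest} if $\kappa_n\neq0$ and $|n\sd n_0|$ is minimal subject to this condition. We claim that
\begin{equation}\label{eq:nearest}
\text{if $n$ is nearest, then $\kappa_n\in k^\times c$ and $\loc_\ell c=0$ for all $\ell\in n\sd n_0$.}
\end{equation}
Indeed, for $\ell\in n\sd n_0$ we have $\kappa_{n\sd\{\ell\}}=0$ by minimality, so $\loc_\ell\kappa_n=0$ by \eqref{eq:edge}. At all other places $\FF(n)$ and $\FF(n_0)$ agree. Hence $\kappa_n\in\Sel(\FF(n_0),k)=kc$, and \eqref{eq:nearest} follows.

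Now fix a nearest vertex $n$, and suppose that $D=n\sd n_0$ is non-empty. Put $\GG=\FF_D(n\cap n_0)$. By \eqref{eq:nearest} we have $c\in\Sel(\GG,k)$. Lemma~\ref{lem:count} then gives $\dim_k\Sel^*(\GG,k)\geq|D|>0$. Choose a non-zero $d\in\Sel^*(\GG,k)$. By Lemma~\ref{lem:cheb} there is a prime $q\in\PP_L$ outside $n\cup n_0$ with
$$\loc_qc\neq0\qquad\text{and}\qquad\loc_qd\neq0.$$

Since $\kappa_n\in k^\times c$, it follows from \eqref{eq:edge} that $\loc_q\kappa_{nq}$ spans the line $H^1_{\mathrm{tr}}(\QQ_q,\Tb)$. The non-zero class $\loc_qd$ annihilates $H^1_f(\QQ_q,\Tb)$, so it does not annihilate this line. Thus some multiple of $\kappa_{nq}$ pairs non-trivially with $d$ at $q$. It pairs trivially with $d$ outside $D\cup\{q\}$, because $\FF(nq)$ and $\GG$ agree there. By \eqref{eq:rec}, there is a prime $\ell\in D$ with $\loc_\ell\kappa_{nq}\neq0$.

Put $n'=nq\sd\{\ell\}$. Then $\kappa_{n'}\neq0$ by \eqref{eq:edge}, and $n'\sd n_0=(D\setminus\{\ell\})\cup\{q\}$. So $n'$ is also nearest, and \eqref{eq:nearest} gives $\loc_qc=0$. This contradicts the choice of $q$. Therefore $n=n_0$.

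It follows that $\kk\mapsto\kappa_{n_0}$ embeds $\KS_L(k)$ in the line $kc$.
\end{proof}

\subsection{The lower bound}
\begin{prop}\label{prop:exist}
There is a $\kk\in\KS_L(A)$ with $\bar\kk\neq0$.
\end{prop}
\begin{proof}
Fix a core vertex $n_0$. The group $\Sel^*(\FF^m,M)$ consists of those classes in the finite group $\Sel^*(\FF,M)$ that vanish at every prime of $m$. By Lemma~\ref{lem:cheb} we can choose $m_0\supset n_0$ so that this group is zero for all $m\supset m_0$ and for the three modules $M=\mm A$, $A$, $k$. For these $m$ and $M$, Lemma~\ref{lem:count} gives $|\Sel(\FF^m,M)|=|M|^{1+|m|}$. The sequence
$$0\longrightarrow\Sel(\FF^m,\mm A)\longrightarrow\Sel(\FF^m,A)\longrightarrow\Sel(\FF^m,k)$$
is exact by Lemma~\ref{lem:left}. Comparing orders shows that its last map is surjective.

Choose classes $e_j\in\Sel(\FF^{m_0},A)$, indexed by $j\in\{0\}\cup m_0$, that lift a basis of $\Sel(\FF^{m_0},k)$. For each $\ell\in\PP_L\setminus m_0$, choose $e_\ell\in\Sel(\FF^{m_0\ell},A)$ lifting a class that does not lie in $\Sel(\FF^{m_0},k)$. Then $s_\ell(e_\ell)$ is a unit, and after rescaling $e_\ell$ we have
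\begin{equation}\label{eq:delta}
s_\ell(e_j)=\delta_{\ell j}\qquad\text{for }\ell\in\PP_L\setminus m_0\text{ and }j\in\{0\}\cup\PP_L.
\end{equation}

Given $n\in\NN_L$, put $g_\ell=f_\ell$ for $\ell\in n$ and $g_\ell=s_\ell$ for $\ell\notin n$. Take any vertex $m=\{\ell_1,\dots,\ell_t\}$ containing $m_0\cup n$, and define
$$\kappa_n=(-1)^{|n|}\det\begin{pmatrix}
e_0&e_{\ell_1}&\cdots&e_{\ell_t}\\
g_{\ell_1}(e_0)&g_{\ell_1}(e_{\ell_1})&\cdots&g_{\ell_1}(e_{\ell_t})\\
\vdots&\vdots&&\vdots\\
g_{\ell_t}(e_0)&g_{\ell_t}(e_{\ell_1})&\cdots&g_{\ell_t}(e_{\ell_t})
\end{pmatrix}\in\Sel(\FF^m,A),$$
the determinant being expanded along the top row. The ordering of $m$ does not matter, since it affects rows and columns alike. Nor does the choice of $m$: by \eqref{eq:delta}, adjoining a prime adds the last row $(0,\dots,0,1)$.

To apply a linear form to $\kappa_n$ is to apply it to the top row. For $\ell\in m$, the determinant that computes $g_\ell(\kappa_n)$ has two equal rows. Hence $\kappa_n\in\Sel(\FF(n),A)$. For $\ell\notin n$, compute $f_\ell(\kappa_n)$ and $s_\ell(\kappa_{n\ell})$ with the same $m$. The two matrices differ by interchanging the top row with the row of $\ell$, and the signs $(-1)^{|n|}$ and $(-1)^{|n\ell|}$ are opposite. Hence $f_\ell(\kappa_n)=s_\ell(\kappa_{n\ell})$, and $\kk\in\KS_L(A)$.

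Finally take $n=n_0$ and $m=m_0$. On the $(t+1)$-dimensional space $\Sel(\FF^{m_0},k)$, the common kernel of the $t$ forms $g_\ell$ is the line $\Sel(\FF(n_0),k)$. These forms are therefore independent, so some cofactor of the top row is non-zero in $k$. Since the $\bar e_j$ form a basis, $\bar\kappa_{n_0}\neq0$.
\end{proof}

\subsection{Deforming Kolyvagin systems}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $\kk$ be as in Proposition~\ref{prop:exist}. For $y\in M$, let $\theta_M(y)\in\KS_L(M)$ be the image of $\kk$ under the map induced by $A\to M$, $1\mapsto y$. This defines an $A$-linear map
$$\theta_M:M\longrightarrow\KS_L(M),$$
natural in $M$. The map $\theta_k$ is bijective by Proposition~\ref{prop:rigid}, because $\bar\kk\neq0$. Given an exact sequence $0\to M'\to M\to k\to0$, Lemma~\ref{lem:KSleft} and the snake lemma show that $\theta_M$ is bijective if $\theta_{M'}$ is. By induction on the length, $\theta_A$ is bijective. So $\kk$ is a basis of $\KS_L(A)$, and $a\kk$ has non-zero reduction exactly when $a$ is a unit.

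(b) By Lemma~\ref{lem:core} there is a core vertex $n_0\in\NN_{L'}\subset\NN_L$. A generator $\kk$ of $\KS_L(A)$ has $\bar\kappa_{n_0}\neq0$ by Proposition~\ref{prop:rigid}. By (a), its restriction generates $\KS_{L'}(A)$.

(c) By (a) and (b), each module $\varinjlim_L\KS_L(A)$ is free of rank one over $A$, and its generators are the elements with non-zero reduction. As $A$ varies, these generators form an inverse system of non-empty finite sets. An element of its limit identifies $\KSb(T,\FF,\PP)$ with $\varprojlim A=R$, and identifies the reduction map with $R\to k$.
\end{proof}

\section{The hypothesis (H3.b)}\label{sec:H3}
The proof of Theorem A is complete. In this section we justify the assertions of Remark~\ref{rem:H3}. Let $\omega$ denote the mod $p$ cyclotomic character, as well as its Teichm\"uller lift.

\subsection{A sufficient condition}
The following criterion is standard.

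\begin{lemma}\label{lem:scalar}
Suppose that some $\sigma\in G_\QQ$ acts on $\Tb$ by a scalar $\alpha\notin\{1,\omega(\sigma)\}$. Then \textup{(H3.a)} and \textup{(H3.b)} hold. This is the case if $T$ has rank two and the image of $G_\QQ$ in $\GL(\Tb)$ contains $\SL_2(\Fq_p)$.
\end{lemma}
\begin{proof}
Replace the image of $\sigma$ in $\Gal(K/\QQ)\subset\GL(T)\times\ZZ_p^\times$ by its prime-to-$p$ part. Since the kernel of $\GL(T)\to\GL(\Tb)$ is pro-$p$, this element acts on $T$ by the Teichm\"uller lift of $\alpha$. It is therefore central, and acts trivially on the cohomology of $\Gal(K/\QQ)$. On the other hand it acts on $\Tb$ and $\Tb^*$ by scalars different from $1$, so their cohomology vanishes. For the last assertion, $-1$ is a commutator in $\SL_2(\Fq_p)$, so we may take $\alpha=-1$ and $\omega(\sigma)=1$.
\end{proof}

\subsection{An example}
Let $p=5$ and consider the elliptic curve
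$$E:\ y^2=x^3+15\cdot91\,x+2\cdot91^2,\qquad\Delta=-2^9\,3^6\,7^3\,13^3,\qquad j=1000.$$
It has good supersingular reduction at $5$. Hence inertia at $5$ acts on $E[5]$ through a full non-split Cartan subgroup $\Fq_{25}^\times$, and the decomposition group acts through its normalizer \cite[Proposition 12]{Ser72}. Modulo $11$ the curve is $y^2=x^3+x+7$, which has $15$ points, so $\Fr_{11}$ has order $5$ on $E[5]$. An irreducible subgroup of $\GL_2(\Fq_5)$ of order divisible by $5$ contains $\SL_2(\Fq_5)$ \cite[Proposition 15]{Ser72}. No proper closed subgroup of $\SL_2(\ZZ_5)$ maps onto $\SL_2(\Fq_5)$ \cite[IV, \S3.4]{Ser68}. As the determinant is the cyclotomic character, we conclude that
$$G:=\Gal(\QQ(E[5^\infty])/\QQ)=\GL_2(\ZZ_5).$$

Let $G$ act on $\mathfrak{sl}_2(\ZZ_5)$ by conjugation, and put
$$U=\mathfrak{sl}_2(\ZZ_5)\otimes\omega^2,\qquad R=\Lambda,\qquad T=U(1)\otimes\Lambda.$$
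The trace form makes $U$ self-dual, so $\Tb^*\cong\Ub:=U/5U$. Let $\Sigma_0$ be the set of primes $\ell\neq5$ at which $T$ is ramified. Note that $K\subset\QQ(E[5^\infty])$.

\begin{lemma}\label{lem:exhyp}
We have $\chi(T)=1$, and $T$ satisfies \textup{(H1), (H2), (H3.a), (H.Tam)} and \textup{(H.nA)}, with $\tau$ acting as an element of order $3$ in $\SL_2(\ZZ_5)$. For $\ell\in\Sigma_0$, inertia at $\ell$ acts through a finite group of order prime to $5$.
\end{lemma}
\begin{proof}
The representation $\mathfrak{sl}_2(\Fq_5)$ of $\SL_2(\Fq_5)$ is absolutely irreducible, which gives (H1) and (H3.a). Complex conjugation has eigenvalues $-1,1,1$ on $\Tb$. The eigenvalues of $\tau$ on $U$ are the three cube roots of unity, which gives (H2). The group $\Fq_{25}^\times$ acts on $\Ub$ through the non-trivial characters $z^8,z^{12},z^{16}$, which gives (H.nA).

Let $\ell\in\Sigma_0\subset\{2,3,7,13\}$. Since $j$ is integral, $I_\ell$ acts on the Tate module through a group of order dividing $24$ \cite[\S5.6]{Ser72}. It acts on $U$ non-trivially, by isometries of determinant $1$. So $U^{I_\ell}$ is an orthogonal direct summand of rank at most one, on which $\Fr_\ell$ acts by $\pm1$. Thus $\Fr_\ell$ acts on $\Tb^{I_\ell}$ by $\pm\ell\equiv\pm2\pmod5$, and (H.Tam) follows.
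\end{proof}

In particular, the results of Section~\ref{sec:selmer} apply to $T$.

\begin{lemma}\label{lem:excoh}
\begin{itemize}
\item[(a)] For every level $(A,L)$ and every $n\in\NN_L$, the space $\Sel(\FF(n),k)$ has dimension at least $2$.
\item[(b)] $H^1(G,\Tb)=0$, and there is a constant $C$ with $|H^1(G,T_A^*)|\leq C$ for all finite quotients $A$ of $\Lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The upper unipotent subgroup $N$ of $\GL_2(\Fq_5)$ is a Sylow subgroup of order $5$. Hence $H^1(\GL_2(\Fq_5),\Ub)$ is the part of $H^1(N,\Ub)$ fixed by the diagonal torus. A generator of $N$ acts on $\Ub$ by one Jordan block of size $3$, so $H^1(N,\Ub)$ is the line $\Hom(N,\Ub_N)$. The element $\mathrm{diag}(a,b)$ acts on this line by $(b/a)^2(ab)^2=b^4=1$. As the centre has order $4$ and acts trivially on $\Ub$, we obtain a non-zero class $d\in H^1(\QQ,\Tb^*)$ inflated from $\PGL_2(\Fq_5)$.

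The class $d$ is unramified outside $\Sigma$. It vanishes at $5$ and at every prime of $\PP_L$, because their decomposition groups in $\PGL_2(\Fq_5)$ have order prime to $5$. The dual Selmer structure imposes no condition at $\Sigma_0$. Hence $d\in\Sel^*(\FF(n),k)$ for every $n$, and Lemma~\ref{lem:count} gives (a).

(b) The central element $2\in G$ acts on $\Tb$ by $-1$, so $H^1(G,\Tb)=0$. By \eqref{eq:H0}, the group $H^1(G,T_A^*)$ embeds in $H^1(G,T^*)$, where $T^*=\varinjlim T_A^*$. It suffices to show that the latter group is finite.

We may take for $\gamma$ the image of the central element $6\in G$. This element acts on $T^*$ by $\gamma^{-1}$, so $\gamma-1$ kills $H^1(G,T^*)$. Multiplication by $\gamma-1$ is surjective on $T^*$, with kernel $U\otimes\QQ_5/\ZZ_5$. Thus $H^1(G,T^*)$ is a quotient of $H^1(G,U\otimes\QQ_5/\ZZ_5)$. By Lazard \cite[Chapter V]{Laz65}, $H^2(G,U)$ is finitely generated and $H^1(G,U\otimes\QQ_5)$ embeds in the Lie algebra cohomology $H^1(\mathfrak{gl}_2,\mathfrak{sl}_2)$. The latter is zero by Whitehead's lemma. So $H^1(G,U\otimes\QQ_5/\ZZ_5)$ embeds in the torsion subgroup of $H^2(G,U)$, which is finite.
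\end{proof}

\begin{prop}\label{prop:ex}
Let $A=\Lambda/\mm^h$ with $5^h>C$. For every level $(A,L)$, the reduction map $\KS_L(A)\to\KS_L(k)$ is zero.
\end{prop}
\begin{proof}
Suppose that $\bar\kk\neq0$. Among the vertices with $\bar\kappa_n\neq0$, choose $n$ with $\Sel^*(\FF(n),A)$ as small as possible. By Lemma~\ref{lem:excoh}(b), $\bar\kappa_n$ has non-zero restriction to $G_K$. Suppose that the same were true of some $e\in\Sel^*(\FF(n),A)$. Lemma~\ref{lem:cheb} would give a prime $q\notin n$ at which both classes have non-zero localization. Then $\bar\kappa_{nq}\neq0$, and Lemma~\ref{lem:step} would contradict the choice of $n$. Therefore $\Sel^*(\FF(n),A)\subset H^1(G,T_A^*)$, and Lemma~\ref{lem:count} gives
$$|\Sel(\FF(n),A)|\leq C\,|A|.$$

Let $I=\mm^{h-1}/\mm^h\cong k^h$ be the socle of $A$. By \eqref{eq:H0}, injections of coefficient modules induce injections on Selmer groups. For non-zero $t\in I$, the class $t\kappa_n$ is the image of $\bar\kappa_n$ under the injection $k\to A$, $1\mapsto t$, so it is non-zero. Hence $A\kappa_n\cong A$. The group $\Sel(\FF(n),A)$ also contains $\Sel(\FF(n),I)$, which has order at least $5^{2h}$ by Lemma~\ref{lem:excoh}(a). The intersection of these two submodules is killed by $\mm$, so it lies in $I\kappa_n$, which has order $5^h$. Thus $|\Sel(\FF(n),A)|\geq5^h|A|$, a contradiction.
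\end{proof}

\begin{proof}[Proof of Theorem B]
Extend the scalars of $T$ from $\Lambda$ to $\ZZ_5[[X_1,X_2,X_3]]$ by $\gamma\mapsto1+X_1$ in case (i), and to $\ZZ_5[[X]][[\Gamma]]$ in case (ii). The conclusions of Lemma~\ref{lem:exhyp} persist. Two further hypotheses are displayed in \cite{Buy16}. The first, (H4), holds whenever $p>4$. The second, (H.Tam)(ii), asks here that the $I_\ell$-invariants of $U(1)\otimes\QQ_5/\ZZ_5$ be divisible for $\ell\in\Sigma_0$. It holds because $I_\ell$ acts through a group of order prime to $5$.

In both cases the ring $A$ of Proposition~\ref{prop:ex} is a quotient of the coefficient ring. The reduction of a universal Kolyvagin system therefore factors through $\varinjlim_L\KS_L(A)$, and so it is zero.
\end{proof}

\begin{rem}
The example refutes the non-vanishing assertion of the theorem in the absence of (H3.b). We make no claim about whether freeness alone survives without that hypothesis.
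\end{rem}

{\small
\begin{thebibliography}{NSW08}

\bibitem[Ang26]{Ang26}
A.~Angurel, \emph{Ultra Kolyvagin systems and higher Fitting ideals of Iwasawa Selmer groups}, arXiv:2605.26917.

\bibitem[BB25]{BB25}
D.~Bullach and D.~Burns, \emph{On Euler systems and Nekov\'a\v{r}--Selmer complexes}, arXiv:2509.13894.

\bibitem[BSS18]{BSS18}
D.~Burns, R.~Sakamoto and T.~Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems, II}, arXiv:1805.08448.

\bibitem[B\"uy11]{Buy11}
K.~B\"uy\"ukboduk, \emph{$\Lambda$-adic Kolyvagin systems}, Int. Math. Res. Not. (2011), no.~14, 3141--3206.

\bibitem[B\"uy16]{Buy16}
K.~B\"uy\"ukboduk, \emph{Deformations of Kolyvagin systems}, Ann. Math. Qu\'ebec \textbf{40} (2016). Statements and numbering are cited from arXiv:1303.1407.

\bibitem[Kol91]{Kol91}
V.~A.~Kolyvagin, \emph{On the structure of Selmer groups}, Math. Ann. \textbf{291} (1991), 253--259.

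\bibitem[Laz65]{Laz65}
M.~Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965).

\bibitem[MR04]{MR04}
B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004), no.~799. Appendix B by B.~Howard.

\bibitem[MR16]{MR16}
B.~Mazur and K.~Rubin, \emph{Controlling Selmer groups in the higher core rank case}, J. Th\'eor. Nombres Bordeaux \textbf{28} (2016), 145--183.

\bibitem[NSW08]{NSW08}
J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Sak18]{Sak18}
R.~Sakamoto, \emph{Stark systems over Gorenstein local rings}, Algebra Number Theory \textbf{12} (2018), 2295--2326.

\bibitem[Sak24]{Sak24}
R.~Sakamoto, \emph{The theory of Kolyvagin systems for $p=3$}, J. Th\'eor. Nombres Bordeaux \textbf{36} (2024), 919--946.

\bibitem[SK26]{SK26}
R.~Sakamoto and M.~Kurihara, \emph{Rigidity of Euler systems}, arXiv:2612.45767.

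\bibitem[San14]{San14}
T.~Sano, \emph{A generalization of Darmon's conjecture for Euler systems for general $p$-adic representations}, J. Number Theory \textbf{144} (2014), 281--324.

\bibitem[Ser68]{Ser68}
J.-P.~Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[Ser72]{Ser72}
J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\end{thebibliography}
}
\end{document}
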